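\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}

\title{Almost sure scattering for the energy critical wave equation\\ via a weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Bringmann's almost sure scattering theorem for the defocusing cubic wave equation on $\R^4$ with non-radial, microlocally randomized data. The randomization is unchanged, and the regularity condition is relaxed from $s>11/12$ to $s>1/2$.

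We show that the random free wave is bounded pointwise by a square integrable function of time, multiplied by a deterministic weight that is built from light cones. The energy bound then follows from one weighted energy identity, of the type introduced by Alinhac, and Gronwall's inequality. This replaces both the bush argument and the induction on scales.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the defocusing cubic wave equation
\begin{equation}\label{eq:nlw}
\begin{cases}
-\partial_{tt}u+\Delta u=u^3, \qquad (t,x)\in\R\times\R^4,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
Its conserved energy is
\begin{equation*}
E[u](t):=\int_{\R^4}T^{00}[u](t,x)\dd x,\qquad
T^{00}[u]:=\tfrac12(\partial_tu)^2+\tfrac12|\nabla u|^2+\tfrac14u^4 .
\end{equation*}
The equation is energy critical, in the sense that the rescaling $u\mapsto\lambda u(\lambda t,\lambda x)$ preserves both \eqref{eq:nlw} and $E$. We write
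\[
W(t)(g_0,g_1):=\cos(t|\nabla|)g_0+\frac{\sin(t|\nabla|)}{|\nabla|}g_1
\]
for the free evolution. For data of finite energy, the long-time behaviour is described by the following classical result; see \cite{BG99,SS94} and the further references in \cite{DLM20}.

\begin{thm}[Deterministic scattering]\label{thm:det}
For every $(u_0,u_1)\in\dot H^1(\R^4)\times L^2(\R^4)$, the problem \eqref{eq:nlw} has a unique global solution with $(u,\partial_tu)\in C(\R;\dot H^1\times L^2)$ and $u\in L^3_tL^6_x(\R\times\R^4)$. Its $L^3_tL^6_x$-norm is bounded in terms of the energy, and $u$ approaches free waves in the energy norm as $t\to\pm\infty$.
\end{thm}

In $H^s\times H^{s-1}$ with $0<s<1$, on the other hand, the problem is ill-posed \cite{CCT03}.

\subsection{The random data Cauchy problem}

One may still hope that scattering survives when the data are perturbed by rough \emph{random} functions. The usual approach is to subtract the free evolution $F$ of the perturbation. The remainder $v=u-F$ has finite energy and solves
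\begin{equation}\label{eq:forced}
\begin{cases}
-\partial_{tt}v+\Delta v=(v+F)^3,\\
(v,\partial_tv)|_{t=0}=(v_0,v_1)\in\dot H^1(\R^4)\times L^2(\R^4).
\end{cases}
\end{equation}
If $F\in L^3_tL^6_x$, a perturbation of Theorem \ref{thm:det} shows that $v$ scatters provided that its energy stays bounded \cite{DLM20}. The difficulty is therefore to control the energy increment, whose leading term is
\begin{equation}\label{eq:mainterm}
\iint F\,v^2\,\partial_tv\dd x\dd t .
\end{equation}
The Gronwall argument of Burq and Tzvetkov \cite{BT14} does so on any time interval on which $F\in L^1_tL^\infty_x$.

For the Wiener randomization, which assigns independent coefficients to unit cubes in frequency space, Pocovnicu \cite{Poc17} proved almost sure global existence when $s>0$. Dodson, L\"uhrmann and Mendelson obtained scattering for randomizations of radial functions, first for $s>1/2$ \cite{DLM20} and then for $s>0$ \cite{DLM19}, with the help of a Morawetz estimate. Bringmann \cite{Bri20} treated the radial problem in three dimensions by an interaction flux estimate.

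The first non-radial result is also due to Bringmann \cite{Bri21}. He randomized over unit cubes in phase space and proved scattering for $s>11/12$. His proof sorts wave packets by amplitude, groups them into bushes, estimates each bush by the flux through a light cone, and concludes by induction on scales. A related result for the Klein--Gordon equation is in \cite{CW20}. Spitz \cite{Spi22} later found a shorter argument, valid for $s>5/6$, for a different randomization. He adds a randomization of the angular variable and uses it to place $F$ in $L^1_tL^\infty_x$ globally in time. His theorem thus does not contain that of \cite{Bri21}.

\subsection{Main result and ideas}

Fix a real, even function $\varphi\in C_c^\infty(\R^4)$ which equals $1$ on $[-\frac38,\frac38]^4$, is supported in $[-\frac58,\frac58]^4$, and whose translates $\varphi_l:=\varphi(\cdot-l)$, $l\in\Z^4$, sum to $1$. Let $P_k$ be the Fourier multiplier with symbol $\varphi_k$. Fix also a set $I$ such that $\Z^4$ is the disjoint union of $I$, $\{0\}$ and $-I$.

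\begin{definition}[Microlocal randomization \cite{Bri21}]\label{def:rand}
Let $X_{k,l}$, where $k\in I\cup\{0\}$ and $l\in\Z^4$, be independent complex random variables of mean zero such that $\sup_{k,l}\EE|X_{k,l}|^p<\infty$ for every $p<\infty$. Suppose that the $X_{0,l}$ are real, and put $X_{-k,l}:=\overline{X_{k,l}}$ for $k\in I$. The microlocal randomization of a real-valued $f$ is the real-valued random distribution
\begin{equation}\label{eq:rand}
f^\omega:=\sum_{k,l\in\Z^4}X_{k,l}P_k(\varphi_lf).
\end{equation}
\end{definition}

The symmetric, uniformly sub-gaussian coefficients of \cite{Bri21} satisfy these assumptions. The convergence of \eqref{eq:rand} is checked in Section \ref{sec:prob}. When a pair $(f_0,f_1)$ is randomized, the two components may use the same family of coefficients or different ones.

\begin{thm}[Almost sure scattering]\label{thm:main}
Let $s>\frac12$, let $(f_0,f_1)\in H^s(\R^4)\times H^{s-1}(\R^4)$, and let $(u_0,u_1)\in\dot H^1(\R^4)\times L^2(\R^4)$. Then the following statements hold almost surely.
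\begin{enumerate}
\item The equation \eqref{eq:nlw} with initial data $(u_0+f_0^\omega,u_1+f_1^\omega)$ has a unique global solution such that
\begin{align*}
u&\in W(t)(f_0^\omega,f_1^\omega)+\big(C^0_t\dot H^1_x\cap L^3_{t,\mathrm{loc}}L^6_x\big)(\R\times\R^4),\\
\partial_tu&\in\partial_tW(t)(f_0^\omega,f_1^\omega)+C^0_tL^2_x(\R\times\R^4).
\end{align*}
\item The norm $\|u\|_{L^3_tL^6_x(\R\times\R^4)}$ is finite.
\item There are $(u_0^\pm,u_1^\pm)\in\dot H^1\times L^2$, depending on $\omega$, such that
\[
\lim_{t\to\pm\infty}\big\|\nabla_{t,x}\big(u(t)-W(t)(u_0^\pm+f_0^\omega,\,u_1^\pm+f_1^\omega)\big)\big\|_{L^2_x}=0 .
\]
\end{enumerate}
\end{thm}

For $s>11/12$, this is the main theorem of \cite{Bri21}.

Our starting point is that the free evolution of $P_k(\varphi_lf)$ is concentrated within unit distance of the cone $|x-l|=|t|$. This remains true for all times, long after the wave packet has left its tube, and the cone does not depend on $k$. The variance of $F(t,x)$ is therefore controlled by a weight of the form
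\begin{equation}\label{eq:w}
w(t,x):=\jb{t}^{-2}+\sum_{l\in\Z^4}c_l\,\big\langle|t|-|x-l|\big\rangle^{-2},
\qquad c_l\ge0,\quad\sum_{l}c_l<\infty ,
\end{equation}
where $c_l$ is the squared size of the data near $l$. From Khintchine's inequality and Sobolev embedding we deduce that, almost surely,
\begin{equation}\label{eq:dom}
|F(t,x)|\le A(t)\sqrt{w(t,x)}\qquad\text{for some }A\in L^2(\R).
\end{equation}
The integrand in \eqref{eq:mainterm} then satisfies
\[
|F|\,v^2\,|\partial_tv|\le\tfrac14\,w\,v^4+A(t)^2(\partial_tv)^2 .
\]
The second term on the right is suited to Gronwall's inequality. The first is essentially an average of the flux of the potential energy through light cones, and it is cancelled if we insert a bounded time primitive of $-w$ into the energy. In this way, the condition $F\in L^1_tL^\infty_x$ is replaced by \eqref{eq:dom}, which asks only for square integrability in time. Heuristically, this also accounts for the exponent $1/2$: a packet of frequency $N$ keeps its height $N^{-s}$ for a time $N$, and so contributes $N^{1-2s}$ to $\int A^2\dd t$.

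The energy estimate treats all frequencies, positions and times at once. It needs no information on how wave packets overlap, no smallness, and no bootstrap or induction. We also need no Strichartz estimates for $F$, because \eqref{eq:dom} and the conservation of the $L^2$-norm of half-waves already give $F\in L^3_tL^6_x$. Besides textbook facts, we quote only the reduction to an energy bound from \cite{DLM20}, on which \cite{Bri21} and \cite{Spi22} rely as well.

Several of the ideas have earlier sources. The use of the flux in random data problems is due to Bringmann \cite{Bri20,Bri21}. The closest precedent for our estimate is the interaction flux estimate of \cite{Bri20}, in which the flux through concentric cones is integrated against the squared profile of a radial free wave; here we average over the spatial position of the vertex as well. Producing such averages by a bounded weight in the energy is Alinhac's ghost weight method \cite{Ali01}. The observation that a randomization in physical space yields decay in time goes back to Murphy \cite{Mur19}. What we add is the pointwise bound \eqref{eq:dom} and its combination with a weight adapted to the data.

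\section{Notation and preliminaries}

We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\widehat g(\xi)=(2\pi)^{-2}\int e^{-ix\cdot\xi}g(x)\dd x$. Implicit constants may depend on $\varphi$, on fixed exponents, and on the moments of the $X_{k,l}$, but never on $k$, $l$, $t$ or $x$. Peetre's inequality $\jb{a}\le\sqrt2\,\jb{b}\jb{a-b}$ gives
\begin{equation}\label{eq:peetre}
\big\langle|t|-|x-y|\big\rangle^{-1}\le\sqrt2\,\jb{y}\,\big\langle|t|-|x|\big\rangle^{-1}.
\end{equation}
The symbol of $P_k$ is supported in $Q_k:=k+[-\frac58,\frac58]^4$. If $k\ne0$ and $\xi\in Q_k$, then $|\xi-k|\le\frac54$ and $|\xi|\ge\frac38$, so that $|\xi|\sim|k|$. To measure localization near $l\in\Z^4$, we use the norm
\[
\|g\|_{(l)}:=\|\jb{x-l}^4g\|_{L^2_x}=\|e^{il\cdot\xi}\,\widehat g(\xi)\|_{H^4_\xi}.
\]

\subsection{Probability theory}

The only probabilistic tool is the following standard inequality.

\begin{lem}[Khintchine's inequality]\label{lem:khin}
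For $2\le p<\infty$ and every finitely supported complex sequence $(z_{k,l})$,
\[
\Big\|\sum_{k,l\in\Z^4}X_{k,l}z_{k,l}\Big\|_{L^p(\Omega)}\lesssim_p\Big(\sum_{k,l\in\Z^4}|z_{k,l}|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Separate $k\in I\cup\{0\}$ from $k\in-I$, and take real and imaginary parts. This leaves four sums of independent, real, mean zero variables $Y_n$. For each of them, the Marcinkiewicz--Zygmund inequality \cite[Chapter 3]{Gut} and Minkowski's inequality give
$\|\sum Y_n\|_{L^p}\lesssim_p\|(\sum Y_n^2)^{1/2}\|_{L^p}\le(\sum\|Y_n\|_{L^p}^2)^{1/2}$.
\end{proof}

\subsection{Harmonic analysis}

\begin{lem}[Square summability]\label{lem:sum}
If $-1\le r\le1$ and $f\in H^r(\R^4)$, then
\[
\sum_{k,l\in\Z^4}\jb{k}^{2r}\,\|P_k(\varphi_lf)\|_{(l)}^2\lesssim\|f\|_{H^r}^2 .
\]
\end{lem}

\begin{proof}
We first recall the classical fact that, for $\psi\in C_c^\infty(\R^4)$ and $\psi_l:=\psi(\cdot-l)$,
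\begin{equation}\label{eq:loc}
\sum_l\|\psi_lf\|_{H^r}^2\lesssim_\psi\|f\|_{H^r}^2 .
\end{equation}
For $r=1$, this holds because the supports of the $\psi_l$ have bounded overlap. For $r=-1$, write $f=h_0+\operatorname{div}h$ with $\|(h_0,h)\|_{L^2}\lesssim\|f\|_{H^{-1}}$, and apply the bounded overlap to
$\psi_lf=\psi_lh_0-\nabla\psi_l\cdot h+\operatorname{div}(\psi_lh)$.
Interpolation gives the remaining $r$.

By the Leibniz rule in $\xi$,
\[
\|P_k(\varphi_lf)\|_{(l)}^2\lesssim\sum_{|\alpha|\le4}\int_{Q_k}\big|\big((x-l)^\alpha\varphi_lf\big)^{\wedge}(\xi)\big|^2\dd\xi .
\]
After multiplication by $\jb{k}^{2r}$, the sum over $k$ is $\lesssim\sum_{|\alpha|\le4}\|(x-l)^\alpha\varphi_lf\|_{H^r}^2$. We now sum over $l$ using \eqref{eq:loc} with $\psi=x^\alpha\varphi$.
\end{proof}

\begin{lem}[Weighted Sobolev embedding]\label{lem:sob}
Let $0<\eps<1$ and $4/\eps<p<\infty$. Let $\mu\colon\R^4\to(0,\infty)$ be continuous and satisfy $\mu(x-y)\le\sqrt2\,\jb{y}\mu(x)$ for all $x,y$. Then, for all $g\in H^\eps(\R^4)$,
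\[
\|\mu^{-1}g\|_{L^\infty}\lesssim_{\eps,p}\|\mu^{-1}\jb{\nabla}^\eps g\|_{L^p}.
\]
\end{lem}

\begin{proof}
Put $G=\jb{\nabla}^\eps g$. Then $g=B*G$, where the Bessel kernel satisfies $0\le B(y)\lesssim|y|^{\eps-4}e^{-c|y|}$ for some $c>0$ \cite[Chapter V, \S3]{Stein}. Since $(4-\eps)p'<4$, we have $\jb{y}B\in L^{p'}$. The claim follows from H\"older's inequality and
\[
|g(x)|\le\sqrt2\,\mu(x)\int\jb{y}B(y)\,\frac{|G(x-y)|}{\mu(x-y)}\dd y.\qedhere
\]
\end{proof}

\subsection{A dispersive estimate}

The next lemma describes the evolution of a single block. The decay in time is that of Klainerman and Tataru \cite{KT99}, and for large times we use only the localization to a thin annulus, as in \cite{Spi22}. We include the proof because we must also keep track of the distance to the cone.

\begin{lem}[Concentration near a light cone]\label{lem:cone}
Let $k,l\in\Z^4$ with $k\ne0$, and let $g$ be a Schwartz function whose Fourier transform is supported in $Q_k$. Then, for all $(t,x)\in\R\times\R^4$,
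\[
\big|e^{it|\nabla|}g(x)\big|\lesssim\big\langle t/|k|\big\rangle^{-3/2}\,\big\langle|t|-|x-l|\big\rangle^{-1}\,\|g\|_{(l)} .
\]
\end{lem}

\begin{proof}
We may assume that $l=0$ and $\|g\|_{(0)}=1$. Put $N=|k|\ge1$ and $\nu=k/N$.

\emph{Case 1: $|t|\le N$.} We write
\[
e^{it|\nabla|}g(x)=(2\pi)^{-2}\int e^{i(x+t\nu)\cdot\xi}\,h(\xi)\dd\xi,
\qquad h(\xi):=e^{it(|\xi|-\nu\cdot\xi)}\,\widehat g(\xi).
\]
On $Q_k$ we have $\big|\xi/|\xi|-\nu\big|\le2|\xi-k|/N\lesssim1/N$. Hence $\|h\|_{L^1}+\|\nabla h\|_{L^1}\lesssim\|\widehat g\|_{H^1}\le1$, and the integral is $O(\jb{x+t\nu}^{-1})$. This suffices, since $|x+t\nu|\ge\big||t|-|x|\big|$.

\emph{Case 2: $|t|>N$.} Choose a smooth function $\chi$ which equals $1$ on $\{|\xi|:\xi\in Q_k\}$, is supported in $\{\rho\ge\frac14:|\rho-N|\le2\}$, and is bounded, together with each derivative, uniformly in $k$. Note that $\rho\sim N$ on its support. We have $e^{it|\nabla|}g=(2\pi)^{-4}K_t*g$, where
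\[
K_t(x):=\int_0^\infty\!\!\int_{S^3}e^{i\rho(t+x\cdot\theta)}\chi(\rho)\rho^3\dd\theta\dd\rho .
\]
By Cauchy--Schwarz, $\|\jb{y}g\|_{L^1}\lesssim\|g\|_{(0)}=1$. In view of \eqref{eq:peetre}, it is therefore enough to prove that
\begin{equation}\label{eq:kernel}
|K_t(x)|\lesssim(N/|t|)^{3/2}\,\big\langle|t|-|x|\big\rangle^{-1}.
\end{equation}
If $|x|\le|t|/2$, then $|t+x\cdot\theta|\ge|t|/2$. Four integrations by parts in $\rho$ give $|K_t(x)|\lesssim N^3|t|^{-4}$, which implies \eqref{eq:kernel}. If $|x|>|t|/2$, we use the standard formula \cite[\S1.2]{Sogge}
\[
\int_{S^3}e^{iy\cdot\theta}\dd\theta=\sum_\pm e^{\pm i|y|}b_\pm(|y|),
\qquad|b_\pm(r)|+r|b_\pm'(r)|\lesssim r^{-3/2}\quad\text{for }r\ge\tfrac18 .
\]
It yields
\[
K_t(x)=\sum_\pm\int_0^\infty e^{i\rho(t\pm|x|)}\,\chi(\rho)\rho^3b_\pm(\rho|x|)\dd\rho .
\]
Each amplitude is supported in an interval of length $4$. It is bounded, together with its $\rho$-derivative, by a multiple of $N^3(N|x|)^{-3/2}\lesssim(N/|t|)^{3/2}$. Estimating directly or integrating by parts once, we find that the integrals are $\lesssim(N/|t|)^{3/2}\jb{t\pm|x|}^{-1}$. This proves \eqref{eq:kernel}.
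\end{proof}

\section{A probabilistic pointwise estimate}\label{sec:prob}

In this section we fix $\frac12<s\le1$ and $(f_0,f_1)\in H^s\times H^{s-1}$, and we allow implicit constants to depend on the norms of $f_0$ and $f_1$. For $j=0,1$ we set
\begin{equation}\label{eq:cl}
a^{(j)}_{k,l}:=\jb{k}^{s-j}\,\|P_k(\varphi_lf_j)\|_{(l)},
\qquad c_l:=\sum_{j=0,1}\ \sum_{k\in\Z^4}\big(a^{(j)}_{k,l}\big)^2 .
\end{equation}
Lemma \ref{lem:sum} shows that $\sum_lc_l<\infty$. Since $\|P_k(\varphi_lf_j)\|_{H^{s-j}}\lesssim a^{(j)}_{k,l}$, Lemma \ref{lem:khin} with $p=2$ implies that the series defining $f_j^\omega$ converges unconditionally in $L^2(\Omega;H^{s-j})$.

We split $f_j^\omega=f^\omega_{j,\lo}+f^\omega_{j,\hi}$, where the first part contains the terms with $k=0$ and the second those with $k\neq0$. Both parts are real-valued. Their Fourier transforms are supported in $Q_0$ and in $\{|\xi|\ge\frac38\}$, respectively. Consequently, we have almost surely
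\begin{equation}\label{eq:F}
(f^\omega_{0,\lo},f^\omega_{1,\lo})\in\dot H^1\times L^2
\qquad\text{and}\qquad
F:=W(t)(f^\omega_{0,\hi},f^\omega_{1,\hi})\in L^\infty_tL^2_x(\R\times\R^4).
\end{equation}

\begin{prop}[Domination by light cones]\label{prop:dom}
Let $w$ be the weight \eqref{eq:w} with the coefficients \eqref{eq:cl}, and let $A(t):=\|w(t)^{-1/2}F(t)\|_{L^\infty_x}$. Then
\[
\EE\int_\R A(t)^2\dd t<\infty .
\]
In particular, \eqref{eq:dom} holds almost surely.
\end{prop}

\begin{proof}
Write $s=\frac12+2\eps$, and put $\sigma=\frac12+\eps$ and $p=8/\eps$. The function $F$ is a linear combination of the four half-waves $e^{\pm it|\nabla|}|\nabla|^{-j}f^\omega_{j,\hi}$, $j=0,1$. It suffices to treat one of them, which we call $U$, and we drop the superscript from $a^{(j)}_{k,l}$. For each $t$, we have in $L^2(\Omega\times\R^4)$
\begin{equation}\label{eq:series}
\jb{\nabla}^\eps U(t)=\sum_{k\ne0}\sum_{l}X_{k,l}\,e^{\pm it|\nabla|}g_{k,l},
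\qquad g_{k,l}:=\jb{\nabla}^\eps|\nabla|^{-j}P_k(\varphi_lf_j).
\end{equation}

\emph{Step 1: The square function.} Let
\[
S(t,x)^2:=\sum_{k\ne0}\sum_l\big|e^{\pm it|\nabla|}g_{k,l}(x)\big|^2 .
\]
On $Q_k$, the symbol $\jb{\xi}^\eps|\xi|^{-j}$ and its derivatives are $O(|k|^{\eps-j})$. Hence $g_{k,l}$ is a Schwartz function with $\|g_{k,l}\|_{(l)}\lesssim|k|^{\eps-s}a_{k,l}=|k|^{-\sigma}a_{k,l}$. Moreover,
$\jb{t/|k|}^{-3/2}\le\jb{t/|k|}^{-\sigma}\le|k|^\sigma\jb{t}^{-\sigma}$.
Lemma \ref{lem:cone} therefore gives
\begin{equation}\label{eq:Spoint}
S(t,x)^2\lesssim\jb{t}^{-2\sigma}\sum_{k,l}a_{k,l}^2\,\big\langle|t|-|x-l|\big\rangle^{-2}\le\jb{t}^{-2\sigma}\,w(t,x).
\end{equation}
Since $w\ge\jb{t}^{-2}$ and $e^{\pm it|\nabla|}$ is unitary on $L^2$, we also have
\begin{equation}\label{eq:Sint}
\int\frac{S(t,x)^2}{w(t,x)}\dd x\le\jb{t}^2\sum_{k\neq0}\sum_l\|g_{k,l}\|_{L^2}^2\lesssim\jb{t}^2 .
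\end{equation}

\emph{Step 2: The supremum in $x$.} By \eqref{eq:peetre}, Lemma \ref{lem:sob} applies with $\mu=w(t)^{1/2}$. We combine it with Lemma \ref{lem:khin}, which extends to the series \eqref{eq:series} by Fatou's lemma, and then use \eqref{eq:Spoint} and \eqref{eq:Sint}. This gives
\[
\EE\,\big\|w(t)^{-1/2}U(t)\big\|_{L^\infty_x}^p
\lesssim\int\frac{\EE\,|\jb{\nabla}^\eps U|^p}{w^{p/2}}\dd x
\lesssim\int\Big(\frac{S^2}{w}\Big)^{\frac p2-1}\frac{S^2}{w}\dd x
\lesssim\jb{t}^{2-\sigma(p-2)}\le\jb{t}^{4-\sigma p}.
\]
By H\"older's inequality in $\omega$,
\[
\EE\,\big\|w(t)^{-1/2}U(t)\big\|_{L^\infty_x}^2\lesssim\jb{t}^{8/p-2\sigma}=\jb{t}^{-1-\eps},
\]
and this is integrable over $\R$.
\end{proof}

\section{Nonlinear evolution: Local theory and the energy increment}

\subsection{Local well-posedness and conditional scattering}

We use the following result of Dodson, L\"uhrmann and Mendelson. It is obtained from Theorem \ref{thm:det} by perturbation theory, involves neither randomness nor radial symmetry, and takes the energy bound as a hypothesis.

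\begin{prop}[{Conditional scattering \cite[Lemma 3.1 and Theorem 1.3]{DLM20}}]\label{prop:DLM}
Let $(v_0,v_1)\in\dot H^1\times L^2$ and $F\in L^3_tL^6_x(\R\times\R^4)$ be real-valued. Then \eqref{eq:forced} has a unique solution with
\begin{equation}\label{eq:class}
(v,\partial_tv)\in C(J;\dot H^1\times L^2),\qquad v\in L^3_{\mathrm{loc}}(J;L^6),
\end{equation}
on a maximal open interval $J\ni0$. If $\sup_{t\in J}E[v](t)<\infty$, then $J=\R$, $v\in L^3_tL^6_x(\R\times\R^4)$, and there are $(v_0^\pm,v_1^\pm)\in\dot H^1\times L^2$ such that
\[
\lim_{t\to\pm\infty}\big\|\nabla_{t,x}\big(v(t)-W(t)(v_0^\pm,v_1^\pm)\big)\big\|_{L^2_x}=0 .
\]
\end{prop}

\subsection{The weighted energy}

The following deterministic estimate verifies the hypothesis of Proposition \ref{prop:DLM}.

\begin{prop}[Global energy bound]\label{prop:energy}
Let $w$ be any weight of the form \eqref{eq:w}, and put $M:=1+\pi+\pi\sum_lc_l$. Suppose that $F\in L^\infty_tL^2_x(\R\times\R^4)$ is real-valued and satisfies \eqref{eq:dom}. Then $F\in L^3_tL^6_x(\R\times\R^4)$, and every solution of \eqref{eq:forced} in the class \eqref{eq:class} obeys
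\begin{equation}\label{eq:bound}
\sup_{t\in J}E[v](t)\le\Big(M\,E[v](0)+\|F\|_{L^\infty_tL^2_x}^2\Big)\exp\Big(55M^2\,\|A\|_{L^2(\R)}^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Since $w\le M$, we have
\begin{equation}\label{eq:cube}
|F|^3\le MA^2|F| .
\end{equation}
Taking $L^1_tL^2_x$-norms shows that $F\in L^3_tL^6_x$. As $w$ is even in $t$, it suffices by time reversal to bound the energy for $t\ge0$.

\emph{Step 1: The weight.} Let $\Theta(\tau):=\int_\tau^\infty\jb{r}^{-2}\dd r$, which takes values in $(0,\pi)$. For $t\ge0$, define
\[
q(t,x):=1+\Theta(t)+\sum_lc_l\,\Theta\big(t-|x-l|\big),
\qquad
\cE(t):=\int q\,T^{00}[v]\dd x .
\]
The function $q$ is Lipschitz, and almost everywhere
\begin{equation}\label{eq:q}
1\le q\le M,\qquad\partial_tq=-w,\qquad|\nabla q|\le w .
\end{equation}
In particular, $E[v]\le\cE\le M\,E[v]$.

\emph{Step 2: The energy identity.} Put $\cN:=(v+F)^3-v^3$. The equation \eqref{eq:forced} gives
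$\partial_tT^{00}[v]=\operatorname{div}(\partial_tv\,\nabla v)-\cN\partial_tv$. We multiply by $q$ and integrate by parts to obtain, for $0\le T\in J$,
\begin{equation}\label{eq:identity}
\cE(T)-\cE(0)=\int_0^T\!\!\int\Big(T^{00}[v]\,\partial_tq-\partial_tv\,\nabla v\cdot\nabla q-q\,\cN\,\partial_tv\Big)\dd x\dd t .
\end{equation}
To justify this in the class \eqref{eq:class}, let $\eta_\delta$ be a mollifier in $x$. The computation is valid for $v_\delta:=\eta_\delta*v$, with $\cN$ replaced by $\cN_\delta:=\eta_\delta*(v+F)^3-v_\delta^3$. As $\delta\to0$, we have $(v_\delta,\partial_tv_\delta)\to(v,\partial_tv)$ in $C([0,T];\dot H^1\times L^2)$. We also have $\cN_\delta\to\cN$ in $L^1([0,T];L^2)$, because $v,F\in L^3([0,T];L^6)$. Since $q$, $\partial_tq$ and $\nabla q$ are bounded and $\dot H^1\subset L^4$, every term passes to the limit.

\emph{Step 3: Gronwall's inequality.} By \eqref{eq:q}, the first two terms in \eqref{eq:identity} satisfy
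\[
T^{00}[v]\,\partial_tq-\partial_tv\,\nabla v\cdot\nabla q
\le-w\big(T^{00}[v]-|\partial_tv||\nabla v|\big)\le-\tfrac14\,w\,v^4 .
\]
For the third, we use $|\cN|\le5(|F|v^2+|F|^3)$, together with \eqref{eq:dom} and \eqref{eq:cube}:
\begin{align*}
q\,|\cN|\,|\partial_tv|
&\le5MA\sqrt w\,v^2\,|\partial_tv|+5M^2A^2\,|F|\,|\partial_tv|\\
&\le\tfrac14\,w\,v^4+25M^2A^2(\partial_tv)^2+\tfrac52M^2A^2\big(F^2+(\partial_tv)^2\big).
\end{align*}
When we add the two estimates, the terms $\frac14wv^4$ cancel. Since $\|\partial_tv\|_{L^2_x}^2\le2\cE$, we arrive at
\[
\cE(T)\le\cE(0)+55M^2\int_0^TA(t)^2\Big(\cE(t)+\|F\|_{L^\infty_tL^2_x}^2\Big)\dd t .
\]
Gronwall's inequality, applied to $\cE+\|F\|_{L^\infty_tL^2_x}^2$, yields \eqref{eq:bound}.
\end{proof}

It remains to put the three propositions together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The randomization does not depend on $s$, so we may assume that $\frac12<s\le1$. By Section \ref{sec:prob}, both \eqref{eq:F} and \eqref{eq:dom} hold for almost every $\omega$, and we fix such an $\omega$. The function $u=F+v$ solves the cubic wave equation with data $(u_0+f_0^\omega,u_1+f_1^\omega)$ exactly when $v$ solves \eqref{eq:forced} with
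\[
(v_0,v_1):=(u_0+f^\omega_{0,\lo},\,u_1+f^\omega_{1,\lo})\in\dot H^1\times L^2 .
\]
Furthermore,
\[
u-W(t)(f_0^\omega,f_1^\omega)=v-W(t)(f^\omega_{0,\lo},f^\omega_{1,\lo}).
\]
The last term is a free wave of finite energy, and so belongs to $L^3_tL^6_x$ by the classical Strichartz estimate \cite{KT98}. Thus $u$ lies in the class of the theorem exactly when $v$ lies in the class \eqref{eq:class} with $J=\R$.

By Proposition \ref{prop:energy}, we have $F\in L^3_tL^6_x$, and the maximal solution $v$ has bounded energy. By Proposition \ref{prop:DLM}, $v$ is unique and global, belongs to $L^3_tL^6_x(\R\times\R^4)$, and has scattering states $(v_0^\pm,v_1^\pm)$. This proves the first two statements. The third holds with $u_j^\pm:=v_j^\pm-f^\omega_{j,\lo}$, because
\[
u-W(t)(u_0^\pm+f_0^\omega,\,u_1^\pm+f_1^\omega)=v-W(t)(v_0^\pm,v_1^\pm).\qedhere
\]
\end{proof}

\end{document}
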